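\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
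\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Pointwise rigidity and finiteness]{Pointwise Rigidity and Finiteness of $p$-adic Local Systems in Arbitrary Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finiteness theorem of Liu and Yang for log crystalline local systems to every smooth variety over a $p$-adic field, with no assumption on its reduction.
Up to constant twists, the geometrically absolutely irreducible potentially semi-stable local systems of given rank and coefficient field have only finitely many systems of semisimplified Weil--Deligne representations at the closed points.
For Hodge--Tate weights and inertial types, the same holds without any Hodge-theoretic hypothesis.
In the log crystalline case this recovers finiteness up to isomorphism and twist, which we show to fail on every proper curve without potentially good reduction.
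We also prove that the number of classes is not bounded in terms of the genus, disproving a conjecture of Krishnamoorthy, Yang and Zuo.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\Qp$, with absolute Galois group $G_K$, and a smooth geometrically connected $K$-variety $U$ of positive dimension.
No integral model of $U$ is given.
For $r\geq1$ and a finite extension $L\subset\Qb_p$ of $\Qp$, write $\cA(U,r,L)$ for the set of isomorphism classes of \'etale $L$-local systems of rank $r$ on $U$ whose pullback to $U_{\overline K}$ is absolutely irreducible.
A \emph{constant twist} is a tensor product with a continuous character $G_K\to\Qb_p^\times$.

Suppose for a moment that $U=X_K-D_K$, where $X$ is smooth and proper over $\cO_K$ and $D$ is a relative simple normal crossings divisor.
Liu and Yang \cite[Theorem~1.2]{LY} proved that the log crystalline members of $\cA(U,r,L)$ are finite in number up to constant twists, and pointed to semi-stable reduction as the next case.
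We shall see that the literal analogue is false there.
Nevertheless, finiteness holds on every $U$ once local systems are compared through their Frobenius data at closed points.

For a de Rham representation $V$, let $\WD(V)$ be Fontaine's Weil--Deligne representation; its restriction to inertia is the \emph{inertial type} of $V$.
Two de Rham local systems $\LL,\LL'$ on $U$ are \emph{pointwise equivalent}, written $\LL\sim\LL'$, if at every closed point $x$ their stalks have the same labelled Hodge--Tate weights and
\[
\tr\bigl(w\mid\WD(\LL_x)\bigr)=\tr\bigl(w\mid\WD(\LL'_x)\bigr)
\quad\text{for all $w$ in the Weil group of $K(x)$.}
\]
We call $\LL$ \emph{potentially semi-stable} if the following holds for every smooth curve $C\to U$.
Each point of the Berkovich space $C^{\an}$ has an open neighborhood $W$ with a finite flat surjection $W'\to W$ from a smooth analytic curve, such that the stalks of $\LL$ at all classical points of $W'$ are semi-stable.
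This includes every local system with semi-stable stalks, and every one that acquires such stalks on an alteration of $U$.

Our first result concerns analytic families.
Fix a closed point $x_0\in U$, of degree $d$.
Let $\nu(\LL)$ be the character of $G_K$ obtained by composing $\det\LL_{x_0}$ with the transfer map.

\begin{theorem}[Pointwise rigidity]\label{thm:rigid}
Let $T$ be a connected reduced rigid space over $L$, and let $t_0\in T(L)$.
Let $\pi_1(U)\to\GL_r(\cO(T))$ be a continuous representation whose specializations $\LL_t$, $t\in T(\Qb_p)$, are geometrically absolutely irreducible and satisfy $\nu(\LL_t)=\nu(\LL_{t_0})$.
\begin{enumerate}
\item If $\LL_{t_0}$ is de Rham, then so is every $\LL_t$, with the same labelled Hodge--Tate weights and inertial types at all closed points.
\item If $\LL_{t_0}$ is potentially semi-stable, then so is every $\LL_t$, and $\LL_t\sim\LL_{t_0}$.
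\end{enumerate}
\end{theorem}

For (2), we split each stalk according to the classes of its Frobenius eigenvalues in $\Qb_p^\times/\Qb^\times$.
Using Abe's Langlands correspondence on the components of semi-stable models, we show that along a curve these splittings are the values of one horizontal endomorphism of the associated flat bundle.
Geometric irreducibility then leaves a single class.
The Frobenius traces are therefore analytic functions of $t$ with countably many values, and such functions are constant.

Applied to deformation spaces, this gives our main theorem.

\begin{theorem}[Finiteness]\label{thm:finite}
For all $U$, $r$ and $L$, there are finitely many de Rham $\Qb_p$-local systems $\LL_1,\dots,\LL_s$ on $U$ with the following property.
For each $\LL\in\cA(U,r,L)$ there are an index $j$ and a constant twist $\LL\otimes\chi$ such that:
\begin{enumerate}
\item $\LL\otimes\chi$ is de Rham, and has the labelled Hodge--Tate weights and inertial types of $\LL_j$ at all closed points;
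\item if some constant twist of $\LL$ is potentially semi-stable, then $\LL\otimes\chi\sim\LL_j$.
\end{enumerate}
After $K$ is replaced by a finite extension depending only on $U$, $r$ and $L$, the pullbacks of one such list serve on $U_{K'}$ for every finite extension $K'/K$.
\end{theorem}

\begin{corollary}\label{cor:semistable}
Let $U=X_K-D_K$ for a proper semi-stable pair $(X,D)$ over $\cO_K$ in the sense of \cite{Ino}, with horizontal boundary $D$.
\begin{enumerate}
\item The semi-stable members of $\cA(U,r,L)$ form finitely many classes under pointwise equivalence and constant twists.
Those with a given determinant form finitely many classes under pointwise equivalence alone.
\item If $X$ is smooth and $D$ has relative simple normal crossings, then two log crystalline members of one class are constant twists of each other.
\end{enumerate}
\end{corollary}

Together with finiteness of stable lattices \cite[Proposition~5.1]{LY}, the smooth case of this corollary is \cite[Theorem~1.2]{LY}.
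Two natural strengthenings of Theorem~\ref{thm:finite} are false: pointwise equivalence cannot be replaced by isomorphism, and $s$ is not bounded in terms of $r$, $L$ and the topology of $U$.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item Let $Y/K$ be a smooth proper geometrically connected curve without potentially good reduction.
Over some finite extension of $K$, it carries uncountably many geometrically absolutely irreducible $\Qp$-local systems of rank at most two which have unramified stalks and are pairwise geometrically non-isomorphic.
\item Let $g\geq3$, $r\geq2$ and $n\geq1$.
There are a finite field $k$ of characteristic $p$ and a smooth proper curve of genus $g$ over $W(k)$ whose generic fiber carries $n$ crystalline $\SL_r(\Zp)$-local systems with the following properties.
They are isomorphic modulo $p^n$, their geometric monodromy modulo $p$ is $\SL_r(\Fp)$, and they are pairwise geometrically non-isomorphic.
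\end{enumerate}
\end{theorem}

Finiteness for crystalline local systems was first studied by Krishnamoorthy, Yang and Zuo \cite{KYZ1,KYZ2}, in the Fontaine--Faltings range.
Those papers and \cite{LY} all require good reduction of the pair.
In search of a uniform bound, \cite[Conjecture~5.3(1)]{KYZ1} proposes that a crystalline local system is determined by its reduction modulo $p$.
Theorem~\ref{thm:sharp}(2) disproves this, even up to twist and with any power of $p$ in place of $p$.
Our use of deformation spaces, and the argument for uniformity in $K'$, follow Litt's work over finitely generated fields \cite{Lit}.

The relative $p$-adic monodromy conjecture, which goes back to \cite[Remark~1.4]{LZ}, predicts that de Rham local systems are always potentially semi-stable.
It is the subject of the recent preprints \cite{DMY,Du}.
Wherever its local form on curves is available, part (1) of Theorem~\ref{thm:finite} makes the hypothesis of part (2) automatic.
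We do not use those preprints, and we do not prove part (2) without its hypothesis.

Section~\ref{sec:prelim} collects conventions and the results we quote.
Section~\ref{sec:iso} decomposes log $F$-isocrystals on semi-stable curves, and Section~\ref{sec:rigid} deduces Theorem~\ref{thm:rigid}.
Section~\ref{sec:twists} bounds fields of definition.
Theorem~\ref{thm:finite} and Corollary~\ref{cor:semistable} are proved in Section~\ref{sec:finite}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Potentially semi-stable local systems}\label{sec:prelim}

Put $\Gamma=\pi_1(U)$ and $H=\pi_1(U_{\overline K})$.
Both groups are topologically finitely generated.

\subsection{Frobenius classes}
Let $\Lambda=\Qb_p^\times/\Qb^\times$, written additively; it is a $\mathbb Q$-vector space.
Let $M$ be a $\varphi$-module over $W(\mathbb F_{p^f})\otimes_{\Zp}\Qb_p$ and let $a\in\Lambda$.
Write $e_a(M)$ for the spectral projector of $\varphi^f$ onto the eigenvalues with image $fa$ in $\Lambda$.
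We say that $M$ \emph{has class $a$} if $e_a(M)=1$.

These projectors are compatible with morphisms and with extension of the finite field.
They commute with every operator $N$ satisfying $N\varphi=p\varphi N$, because $p\in\Qb^\times$.
If $M$ has coefficients in $L$ and $a$ lies in the image of $L^\times$, then $e_a(M)$ is Galois invariant, hence defined over $L$.
Whenever a class $a$ is fixed, we enlarge $L$ so that this holds.

Let $V$ be a de Rham $L$-representation of $G_F$, where $F/K$ is finite, and choose a finite Galois extension $F'/F$ over which it is semi-stable.
The projector $e_a(D_{\st,F'}(V))$ commutes with $\varphi$, $N$ and $\operatorname{Gal}(F'/F)$.
It thus defines an element
\[
e_a(V)\in D_{\crys}(\End_LV)^{\varphi=1}\subset D_{\dR}(\End_LV),
\]
which is independent of $F'$ and compatible with extension of $F$.
We say that $V$ has class $a$ if $e_a(V)=1$.

\subsection{Results from $p$-adic Hodge theory}
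We use the following four results.

\smallskip\noindent\textbf{(A)} \cite[Theorem~3.9]{LZ}, \cite[Theorems~1.1 and~1.7]{DLLZ}.
A $\Qp$-local system $\LL$ on a smooth connected variety is de Rham as soon as one closed stalk is.
The flat bundle $D_{\dR}(\LL)$ commutes with pullback.
For a de Rham local system on a curve $C$, it extends to a logarithmic connection on the smooth compactification, with residue eigenvalues in $\mathbb Q\cap[0,1)$.
Its algebraic horizontal sections form a $K$-vector space of dimension $\dim_{\Qp}H^0(C_{\overline K},\LL)$.

\smallskip\noindent\textbf{(B)} \cite[Theorem~1]{Pet}.
Every geometrically irreducible $\Qb_p$-local system on $U$ has a constant twist that is de Rham.

\smallskip\noindent\textbf{(C)} \cite[\S5.1 and Th\'eor\`eme~C]{BC}.
Let $V$ be a representation of $G_F$ over a reduced affinoid algebra $S$.
Its Sen polynomial has coefficients in $F\otimes_{\Qp}S$ and commutes with specialization.
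Suppose that all specializations are de Rham with weights in a fixed interval.
Then they become semi-stable over one finite Galois extension $F'$, and $D_{\st,F'}(V)$ is locally free over $F_0'\otimes_{\Qp} S$ and commutes with specialization.
In particular, the trace of each element of the Weil group on $\WD(V_t)$ is an analytic function of $t$.

\smallskip\noindent\textbf{(D)} \cite[Theorem~1.1]{GY}; see also \cite{DLMS,Ino}.
Let $\mathfrak Y$ be a semi-stable formal scheme over $\cO_K$, with log special fiber $Y$.
A $\Zp$-local system $\mathbb T$ on its generic fiber whose classical stalks are all semi-stable is semi-stable.
That is, there are a locally free $F$-isocrystal $\cE$ on the absolute log crystalline site of $Y$, functorial in $\mathbb T$, and a Frobenius-equivariant isomorphism $\mathbb T\otimes\mathbb B_{\crys}\simeq\mathbb B_{\crys}(\cE)$.

\smallskip
For a closed point $y\in Y$, the \emph{fiber} $\cE_y$ is the value of $\cE$ on $W(k(y))$, equipped with the Teichm\"uller lift of the log structure.
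A classical point $x$ specializing to $y$ extends to a morphism from $\operatorname{Spf}\cO_{K(x)}$ with its standard log structure.
Pulling back the isomorphism in (D) identifies the $\varphi$-module $D_{\st}(\mathbb T_x[1/p])$ with a scalar extension of $\cE_y$, compatibly with endomorphisms of $\cE$; see \cite[\S6]{Bre} and \cite{GY}.

By (A), potentially semi-stable local systems are de Rham.
Among de Rham local systems, potential semi-stability depends only on the inertial types of the stalks.
It is unaffected by a finite extension of $K$ and by a twist with a de Rham character.

\section{Log $F$-isocrystals on semi-stable curves}\label{sec:iso}

Throughout this section $a\in\Lambda$ is fixed, and all $F$-isocrystals are locally free with coefficients in $L$.
We begin with a smooth curve.
Decompositions of this kind are a known consequence of the Langlands correspondence; compare \cite{DK,Ked22}.
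We include the proof because the boundary fibers matter to us.

\begin{lemma}\label{lem:smooth}
Let $Z$ be a smooth proper curve over a finite field, $Z^\circ$ a dense open subset, and $\cF$ a log $F$-isocrystal on $(Z,Z-Z^\circ)$.
Then $\cF$ has an endomorphism whose fiber at every closed point $z\in Z$ is $e_a(\cF_z)$.
\end{lemma}

\begin{proof}
Such an endomorphism is unique, so we may extend coefficients to $\Qb_p$.
We may also assume that $Z$ is geometrically connected.
By \cite[Theorem~6.4.5]{Ked07}, log $F$-isocrystals are the overconvergent $F$-isocrystals on $Z^\circ$ with unipotent local monodromy.
An irreducible one has a constant twist with determinant of finite order \cite[Lemma~6.1]{Abe1}, and this twist has algebraic Frobenius eigenvalues \cite[Theorem~4.2.2]{Abe2}.
Hence each irreducible constituent of $\cF$ has a single class on $Z^\circ$.

Let $\mathcal G$ have class $0$ on $Z^\circ$.
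We claim that Frobenius has algebraic eigenvalues on the rigid cohomology of $\mathcal G$, with or without supports.
This is clear for $H^0_c\subset H^0$, which embeds in a fiber, and follows for $H^2_c$ by duality \cite[\S9]{Cre}.
The $L$-function of $\mathcal G$ is rational with algebraic Taylor coefficients, so it lies in $\Qb(t)$.
The trace formula \cite{ELS} now gives the claim for $H^1_c$, and duality gives the rest.

It follows by twisting that, for constituents of different classes, Frobenius has no eigenvalue $1$ on $H^0$ or $H^1$ of their internal Hom.
There are thus no morphisms or extensions between them.
Consequently $\cF=\bigoplus_b\cF_b$, where $\cF_b$ has class $b$ on $Z^\circ$.

It remains to see that $\cF_b$ has class $b$ at a boundary point $z$.
We may twist so that $b=0$.
The kernel of the residue at $z$ is the space $H^0_z$ of horizontal sections over the Robba ring.
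By the exact sequence $H^0\to\bigoplus_zH^0_z\to H^1_c$ of \cite[\S9]{Cre}, its Frobenius eigenvalues are algebraic.
The residue is nilpotent and commutes with Frobenius up to the factor $p$, so the same holds on the whole fiber.
\end{proof}

\begin{proposition}\label{prop:nodal}
Let $Y$ be the log special fiber of a strictly semi-stable formal curve over $\cO_K$, and let $\cE$ be an $F$-isocrystal on its absolute log crystalline site.
Let $Y_1\subset Y$ be an open subset such that every irreducible component of $Y$ meeting $Y_1$ is proper.
Then $\cE|_{Y_1}$ has an endomorphism whose fiber at every closed point $z$ is $e_a(\cE_z)$.
\end{proposition}

\begin{proof}
\emph{Local description.}
Fix a uniformizer $\pi$, and let $k$ be the residue field of $K$.
Consider an affine chart, \'etale over $\cO_K\langle x,y\rangle/(xy-\pi)$.
Its special fiber has coordinate ring $P/(p,u)$, where $u=xy$ and $P$ is $p$-completely \'etale over $W(k)\langle x,y\rangle$.
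Give $P$ the Frobenius lift $x\mapsto x^p$, $y\mapsto y^p$.
Let $S$ be the completed divided power envelope of $(u)$ in $P$, and put $I=\ker(S\to P/u)$.

The value of $\cE$ on $S$ is a finite projective $S[1/p]$-module $M$ with a Frobenius $\varphi$ and an integrable connection
\[
\nabla=\nabla_x\,d\log x+\nabla_y\,d\log y .
\]
Endomorphisms of $\cE$ on the chart are endomorphisms of $(M,\varphi,\nabla)$ \cite[Theorem~6.2]{Kat}.
Both structures pass to $\overline M=M/IM$.

\emph{Lifting from $\overline M$.}
We have $\varphi^j(u^n/n!)=u^{p^jn}/n!$, and hence $\varphi^j(I)\subset p^{p^{j-1}}I$ for $j\geq1$.
Let $Q$ be a finite projective $S[1/p]$-module with a $\varphi$-semilinear endomorphism.
After adding a summand on which $\varphi=0$, we may assume that $Q$ is free.
The matrix of $\varphi^j$ has denominators dividing $p^{cj}$ for some constant $c$.
Therefore $\sum_j\varphi^j$ converges on $IQ$, and $1-\varphi$ is bijective on $IQ$.

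Taking $Q=\End(M)$, we see that a $\varphi$-equivariant endomorphism $\overline e$ of $\overline M$ has a unique $\varphi$-equivariant lift $e$.
If $\overline e$ is horizontal, then $\nabla e$ is a $\varphi$-invariant element of $I\cdot(\End(M)\otimes\Omega^1_{\log})$, so it vanishes.
Thus $M$ and $\overline M$ have the same endomorphisms.
Since Teichm\"uller points are Zariski dense in $\operatorname{Spec}(P/u)[1/p]$, an endomorphism of $\cE$ is determined by its fibers.
It therefore suffices to construct the required endomorphism of $\overline M$ on charts covering $Y_1$.

\emph{Restriction to components.}
For each node of $Y$, choose one chart containing that node and no other.
On $\overline M/y\overline M$, write
\[
\nabla=(\nabla_x-\nabla_y)\,d\log x+N\,d\log u,\qquad N=\nabla_y .
\]
The first term is a logarithmic connection with a Frobenius structure.
The operator $N$ is linear and satisfies $N\varphi=p\varphi N$.

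Let $Z$ be a proper component of $Y$ and $Z^\circ$ the complement of the nodes in $Z$.
The choice of $\pi$ identifies the log scheme $Z^\circ$ with the product of its underlying scheme and the standard log point.
Evaluating $\cE$ on products of thickenings with $(W(k),1\mapsto0)$ gives an ordinary $F$-isocrystal on $Z^\circ$.
In any chart in which $Z$ is $y=0$, it is given by $\overline M/y\overline M$ with the first term above.
The chosen charts extend it across the nodes to a log $F$-isocrystal $\cE_Z$ on $(Z,Z-Z^\circ)$.
The fibers of $\cE_Z$ are those of $\cE$.

Apply Lemma~\ref{lem:smooth} to $\cE_Z$.
The resulting endomorphism commutes with $N$ at all Teichm\"uller points, hence everywhere.
It thus commutes with $\varphi$ and with the full connection $\nabla$.
At a node $z\in Y_1$, the endomorphisms coming from the two components both induce $e_a(\cE_z)$.
They glue, because
\[
\overline M=\overline M/y\overline M\times_{\overline M/(x,y)\overline M}\overline M/x\overline M .\qedhere
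\]
\end{proof}

\section{Geometric detection and pointwise rigidity}\label{sec:rigid}

\subsection{Horizontal projectors}

\begin{proposition}\label{prop:horizontal}
Let $\LL$ be a potentially semi-stable $L$-local system on a smooth curve $C$ over $K$, and fix $a\in\Lambda$.
Then $D_{\dR}(\End_L\LL)$ has a horizontal section on $C^{\an}$ whose value at each closed point $x$ is $e_a(\LL_x)$.
\end{proposition}

\begin{proof}
The assertion makes sense on any smooth analytic curve or smooth affinoid curve over $C^{\an}$.
The section is determined by its values, so the assertion is local.
It also descends along finite flat surjections of such curves.
Indeed, the normalized trace of the section upstairs has the prescribed values.
It therefore pulls back to the section upstairs, and is horizontal because the map is generically \'etale.

We may thus work near a point of a smooth analytic curve $W'$ on which all classical stalks are semi-stable, and we may extend $K$.
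Choose strictly affinoid neighborhoods $V_1\subset V_2$ of the point, with $V_1$ in the interior of $V_2$.
By semi-stable reduction for curves \cite[Chapter~4]{Lut}, after extending $K$ there is a strictly semi-stable model of $V_2$ in which $V_1$ is the tube of an open subset $Y_1$ of the special fiber $Y$.
The non-proper components of $Y$ correspond to the boundary points of $V_2$, so they do not meet $Y_1$.

By (D), the local system $\LL|_{V_2}$ is associated with an $F$-isocrystal $\cE$ on $Y$.
The endomorphism of Proposition~\ref{prop:nodal} gives a section of $\End_L\LL\otimes\mathbb B_{\crys}$ on $V_1$.
Its image under $\mathbb B_{\crys}\to\mathbb B_{\dR}=\cO\mathbb B_{\dR}^{\nabla=0}$ is a horizontal section of $D_{\dR}(\End_L\LL)$.
At a classical point $x$ specializing to $y$, it acts on $D_{\st}(\LL_x)$ as the scalar extension of $e_a(\cE_y)$.
Its value is therefore $e_a(\LL_x)$.
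\end{proof}

\begin{proposition}\label{prop:oneclass}
Let $\LL\in\cA(U,r,L)$ be potentially semi-stable.
Then there is $a(\LL)\in\Lambda$ such that every closed stalk of $\LL$ has class $a(\LL)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:horizontal}, the rank of $e_a(\LL_x)$ is constant along any connected smooth curve mapping to $U$.
Any two closed points lie on the image of such a curve, so it suffices to treat one stalk.
By the Lefschetz theorem \cite[II.5.1]{GM}, applied to a dense affine open subset, there is a smooth geometrically connected curve $C\to U$ with $\pi_1(C_{\overline K})\to H$ surjective.
Let $e$ be the section on $C^{\an}$ attached to a class $a$.

We show that $e$ extends over the punctures.
The residue eigenvalues in (A) are rational, and no two differ by a nonzero integer.
By the $p$-adic Fuchs theorem \cite[\S13.2]{Ked10}, the connection has the form $d+R\,d\log z$ with $R$ constant on a small disc around a puncture.
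A horizontal Laurent series $\sum v_nz^n$ satisfies $(n+R)v_n=0$, so $v_n=0$ for $n\neq0$.
Thus $e$ extends, and it is algebraic by GAGA.

Since $H^0(C_{\overline K},\End_L\LL)=L$, the dimension formula in (A) shows that $e\in K\otimes_{\Qp}L$.
At a closed point $x$, the value of $e$ is also a Frobenius-invariant element of $D_{\crys}(\End_L\LL_x)$.
Hence it lies in $D_{\crys}(L)^{\varphi=1}=L$.
Being idempotent, $e_a(\LL_x)$ is $0$ or $1$, and this holds for every $a$.
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{lemma}\label{lem:countable}
Let $T$ be a connected reduced rigid space over $L$ with an $L$-point.
An analytic function $f$ taking countably many values on $T(\Qb_p)$ is constant.
\end{lemma}

\begin{proof}
Let $P_1,P_2,\ldots\in L[X]$ be the minimal polynomials of the values.
Consider an irreducible component of an affinoid open subset, and present it as a finite cover of a polydisc.
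Suppose that no $P_i(f)$ vanishes identically on it.
Their norms are then nonzero elements of a Tate algebra.
By Baire's theorem, some $L$-point of the polydisc is a zero of none of these norms.
At a point above it, the value of $f$ is a root of no $P_i$, a contradiction.

Thus some $P_i(f)$ vanishes on each such component.
By connectedness the polynomial is the same for all components, and the $L$-point shows that it is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We have $\nu(\LL\otimes\chi)=\nu(\LL)\chi^{rd}$.
On an open subgroup of $G_K$, the character $\nu(\LL)$ is a product of $d$ conjugates of $\det\LL_{x_0}$.
Hence it is de Rham if $\LL$ is, and it has class $rda$ if $\LL_{x_0}$ has class $a$.
Write $\nu$ for the common value of $\nu(\LL_t)$.

\emph{Proof of \textup{(1)}.}
By (B), choose characters $\chi_t$ such that $\LL_t\otimes\chi_t$ is de Rham.
Both $\nu$ and $\nu\chi_t^{rd}$ are de Rham, so $\chi_t$ has rational Sen weights.
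The same is then true of $\LL_{t,x}$ at every closed point $x$.
By (C) and Lemma~\ref{lem:countable}, the Sen polynomial of $\LL_{t,x}$ is independent of $t$.
Its roots are integers at $t_0$, so the Sen weights of $\chi_t$ are integers.
A character with integral Sen weights is de Rham.
Hence every $\LL_t$ is de Rham, with the weights of $\LL_{t_0}$.

By (C), the function
\[
f_{x,w}(t)=\tr\bigl(w\mid\WD(\LL_{t,x})\bigr)
\]
is analytic.
For $w$ in the inertia group, its values are sums of roots of unity.
It is then constant by Lemma~\ref{lem:countable}, so the inertial types are constant.

\emph{Proof of \textup{(2)}.}
By (1), every $\LL_t$ is potentially semi-stable, and Proposition~\ref{prop:oneclass} applies to it.
Since $rd\cdot a(\LL_t)$ is the class of $\nu$ and $\Lambda$ is torsion-free, $a(\LL_t)$ is independent of $t$.
For fixed $x$ and $w$, all eigenvalues of $w$ on all the spaces $\WD(\LL_{t,x})$ therefore lie in one coset of $\Qb^\times$.
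This coset is countable, so $f_{x,w}$ is constant by Lemma~\ref{lem:countable}.
\end{proof}

\section{Fields of definition and arithmetic twists}\label{sec:twists}

The next lemma is needed only for the last sentence of Theorem~\ref{thm:finite}.
It is a form of Litt's dynamical argument \cite{Lit}, based on $p$-adic interpolation of iterates \cite{Poo}.

\begin{lemma}\label{lem:field}
There is a finite extension $K_1/K$ such that, for every finite $K'/K_1$, each member of $\cA(U_{K'},r,L)$ is a constant twist of the pullback of a member of $\cA(U_{K_1},r,L)$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $\Gamma=H\rtimes G_K$.
Present $H$ as a quotient of the free profinite group $F$ on $x_1,\dots,x_m$.
Let $A$ be the ring of restricted power series over $\cO_L$ in the entries of $r\times r$ matrices $T_1,\dots,T_m$.
For a continuous $\rho:H\to\GL_r(\cO_L)$, put
\[
\widetilde\rho(x_i)=\rho(x_i)(1+pT_i).
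\]
Modulo any power of $p$, these matrices generate a finitely generated group that is an extension of a finite group by a nilpotent group of finite exponent.
Such a group is finite, so $\widetilde\rho$ extends continuously to $F$.
Only finitely many homomorphisms $\widetilde\rho\bmod p^3$ occur; let $N\subset F$ be the intersection of their kernels.

Enlarge $K$ again, independently of $\rho$, so that the action of each $\sigma\in G_K$ on $H$ lifts to an endomorphism $\delta$ of $F$ with $\delta(x_i)=x_iu_i$ and $u_i\in N$.
Define an $\cO_L$-algebra endomorphism $\Theta$ of $A$ by
\[
1+p\Theta(T_i)=(1+pT_i)\widetilde\rho(u_i).
\]
Then $\Theta\circ\widetilde\rho=\widetilde\rho\circ\delta$ and $(\Theta-1)A\subset p^2A$.
For $h\in H$ with lift $x\in F$, and $f=\tr\widetilde\rho(x)$, we obtain
\[
\tr\rho(\sigma^jh\sigma^{-j})=\sum_{i\geq0}\binom ji\bigl((\Theta-1)^if\bigr)(0)\qquad(j\geq0).
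\]
As $p^{2i}/i!\to0$, the right side is a restricted power series in $j$.
If $\rho$ comes from $\cA(U_{K'},r,L)$ for some $K'$, the left side is periodic, hence constant by Strassmann's theorem.
Thus $G_K$ fixes the isomorphism class of $\rho\otimes L$.

By Schur's lemma, the intertwiners define a homomorphism $G_K\to\operatorname{PGL}_r(L)$, which is continuous because $\rho(H)$ spans the matrix algebra.
The successive obstructions to lifting it to $\SL_r(L)$ lie in $\Hom(G_K,L^\times/L^{\times r})$ and $H^2(G_K,\mu_r(L))$.
These groups are finite for every $p$-adic field, so all the obstructions vanish over one finite extension $K_1$.
A lift extends $\rho$ to $H\rtimes G_{K_1}$.
Finally, two extensions of $\rho$ to $H\rtimes G_{K'}$ differ by a character of $G_{K'}$, again by Schur's lemma.
\end{proof}

\section{Finiteness}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
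By local class field theory, the group of continuous characters $G_K\to L^\times$ is finite modulo $rd$-th powers.
After twisting, we may therefore restrict attention to those $\LL$ for which $\nu(\LL)$ is a fixed character $\nu$.
Choose a stable lattice and a basis for each of them.
Since $\Gamma$ is topologically finitely generated, we may also fix the residual representation $\overline\rho$.

Let $R$ be the universal ring for liftings of $\overline\rho$ with the given value of $\nu$.
It is a complete Noetherian local $\cO_L$-algebra.
Its rigid generic fiber has finitely many irreducible components, and a nonempty Zariski open subset of a component is connected \cite[\S\S2.2--2.3]{Con}.
Geometric absolute irreducibility means that the image of $H$ spans the matrix algebra, which is a Zariski open condition.
The local systems under consideration are thus $L$-points of finitely many connected reduced families $T$ as in Theorem~\ref{thm:rigid}.

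For each such $T$ with an $L$-point $t_0$, use (B) to choose a character $\eta$ for which $\LL_{t_0}\otimes\eta$ is de Rham.
Put this local system in the list.
The space $T$ is geometrically connected, so we may enlarge its field of definition to contain the values of $\eta$.
Theorem~\ref{thm:rigid}(1), applied to the family $\LL_t\otimes\eta$, gives (1).

Suppose that $t\in T(L)$ and that $\LL_t\otimes\eta'$ is potentially semi-stable.
Both $\LL_t\otimes\eta$ and $\LL_t\otimes\eta'$ are de Rham, so $\eta/\eta'$ is de Rham.
Hence $\LL_t\otimes\eta$ is potentially semi-stable.
Theorem~\ref{thm:rigid}(2), with base point $t$, gives (2).

For the last assertion, take the list for $U_{K_1}$, with $K_1$ as in Lemma~\ref{lem:field}.
It serves over every finite $K'/K_1$, because potential semi-stability is unaffected by finite base extension and de Rham twists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semistable}]
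A closed point of $U$ extends to a morphism of log schemes $\operatorname{Spec}\cO_{K(x)}\to(X,D)$.
By pullback of the period isomorphism, a semi-stable or log crystalline local system has semi-stable stalks.
Theorem~\ref{thm:finite} gives the first assertion of (1).
If the determinant is fixed, so is $\nu$, and the preceding proof requires no twist.

For (2), let $\LL'\sim\LL\otimes\chi$ with $\LL,\LL'$ log crystalline and $\chi$ de Rham.
Every closed point of the special fiber of $X-D$ lifts to a point of $X-D$ over an unramified extension of $\cO_K$.
Comparing Weil--Deligne representations at these lifts shows that $\chi$ is crystalline.
It also shows that the log $F$-isocrystals $\cE_{\LL'}$ and $\cE_{\LL}\otimes D_{\crys}(\chi)$ have the same Frobenius polynomials away from $D$.
They are irreducible by \cite[Theorem~1.1(1)]{LY}.
They are therefore isomorphic, by Chebotarev's theorem for overconvergent $F$-isocrystals \cite[\S3.3]{Ked22} and full faithfulness of restriction \cite[Lemma~3.1]{LY}.
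Now \cite[Theorem~1.1(2)]{LY} shows that $\LL$ and $\LL'$ are geometrically isomorphic, so they are constant twists of each other.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Curves with bad reduction}
Let $\mathcal Y$ be a proper semi-stable curve over $\cO_K$ with geometrically connected fibers.
A $\Zp$-local system on its special fiber extends uniquely to $\mathcal Y$, and the restriction to the generic fiber has unramified stalks.
The specialization map on geometric fundamental groups is surjective.
It thus suffices to construct our examples on special fibers.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
After extending $K$, choose a semi-stable model whose special fiber $Y_0$ has rational components, nodes and branches.
If the dual graph has a cycle, normalize a non-separating node.
Gluing the constant sheaf $\Zp$ across it by $b\in\Zp^\times$ gives pairwise geometrically non-isomorphic local systems of rank one.

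Otherwise the dual graph is a tree.
At least two components have positive genus, since $Y$ does not have good reduction.
So $Y_0$ is a union of two connected curves $Y_1,Y_2$ of positive genus meeting in a node $y$.
Choose $\ell\in\{2,3\}$ different from $p$, and a non-scalar $\tau\in\GL_2(\mathbb Z)$ of order $\ell$.
After a further extension, each $Y_i$ has a geometrically connected $\mathbb Z/\ell$-torsor that is trivial over $y$.
Form the associated local systems of rank two, and glue them at $y$ by $b\in\GL_2(\Zp)$.

Two fixed elements of the geometric fundamental group then act by $\tau$ and $b\tau b^{-1}$.
For $b$ outside a proper Zariski closed subset, these matrices have no common eigenvector.
The nonconstant regular function $\tr(\tau b\tau b^{-1})$ takes uncountably many values on such $b$.
\end{proof}

\subsection{Prescribing Frobenius on a finite cover}
For part (2), we construct an automorphism of a free profinite group with many nondegenerate fixed representations, and approximate it by the Frobenius of a curve.
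The approximation comes from the following lemma.

\begin{lemma}\label{lem:realize}
Let $g\geq3$, and let $\mathbf s=(s_1,\dots,s_g)$ generate a finite group $G$.
Let $\theta$ be an automorphism of $G$ such that $\theta(\mathbf s)$ is Nielsen equivalent to $\mathbf s$.
Then there are a smooth proper geometrically connected curve $C$ of genus $g$ over a finite field $k$ of characteristic $p$, a surjection $\beta:\pi_1(C_{\overline k})\to G$, and a lift $\gamma\in\pi_1(C)$ of a topological generator of $G_k$, such that $\beta(\gamma h\gamma^{-1})=\theta(\beta(h))$ for all $h$.
\end{lemma}

\begin{proof}
Let $f:\mathcal C\to S$ be the universal tricanonically embedded stable curve of genus $g$ over $\Fp$.
The scheme $S$ is smooth and irreducible \cite{DM}.
The sheaf of sets $R^1f_*G$ is constructible and commutes with base change \cite[XII.5.1, XIV.1.1]{SGA}.
It is represented by an algebraic space $\mathcal T$, \'etale and of finite presentation over $S$.
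Since $\mathcal T$ is smooth, its connected components are irreducible.
The choices of tricanonical embedding form a torsor under a connected group.
Hence a connected family of stable curves with $G$-torsors determines a component of $\mathcal T$.

Over $\overline M_{0,2g}$, label the marked points $y_1,z_1,\dots,y_g,z_g$ and identify $y_i$ with $z_i$.
Glue the trivial $G$-torsor from $y_i$ to $z_i$ by left multiplication by $s_i$.
Let $\mathcal T(\mathbf s)$ be the resulting component.
Relabelling the points shows that it is unchanged by permuting or inverting entries of $\mathbf s$.

Consider a member with two components, one of which carries only the marked points $y_1,y_2$.
After the identifications, the components meet in three nodes, with gluing elements $1,s_1,s_2$.
Changing the trivialization on one component turns these into $s_1^{-1},1,s_2s_1^{-1}$.
Therefore
\[
\mathcal T(\mathbf s)=\mathcal T(s_1^{-1},s_2s_1^{-1},s_3,\dots,s_g).
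\]
These operations generate Nielsen equivalence, so $\theta$ preserves $\mathcal T(\mathbf s)$.
All torsors parametrized by $\mathcal T(\mathbf s)$ are connected, since the number of geometric connected components is locally constant in a proper flat family with geometrically reduced fibers.

Over a dense open subset $S^\circ$ parametrizing smooth curves, $\mathcal T(\mathbf s)$ is a connected finite \'etale cover with deck transformation $\theta$.
Some element of $\pi_1(S^\circ)$ thus sends a point $t$ of a geometric fiber to $\theta t$.
Each conjugate of this element does the same for some other point.
By Chebotarev's theorem, there is a closed point of $S^\circ$ whose Frobenius sends some point $t'$ above it to $\theta t'$.
This gives $C$, $\beta$ and $\gamma$, with the required identity up to conjugation in $G$.
Multiplying $\gamma$ by an element of $\pi_1(C_{\overline k})$ removes the conjugation.
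\end{proof}

\subsection{Nondegenerate fixed points}
The next lemma is a special case of Lov\'asz's theorem on spaces of matrices spanned by rank-one matrices \cite{Lov}.

\begin{lemma}\label{lem:linear}
Let $V_1,\dots,V_g$ be subspaces of equal dimension of a finite-dimensional $\Qp$-vector space $V$, with $\sum V_i=V$ and $\bigcap V_i=0$.
Then $\mathcal V=\sum_i\Hom(V/V_i,V_i)\subset\End(V)$ contains an invertible element.
\end{lemma}

\begin{proof}
Every $A\in\mathcal V$ of maximal rank satisfies
\begin{equation}\label{eq:rank}
\ker A\not\subset V_j\ \Longrightarrow\ V_j\subset\im A,
\end{equation}
since otherwise adding a rank-one element of $\Hom(V/V_j,V_j)$ would increase the rank.
Suppose that such an $A$ kills a vector $v\ne0$.
Choose $i,j$ with $v\notin V_i$ and $V_j\not\subset\im A$.
Then $V_i\subset\im A$ and $v\in V_j$.
As $\dim A^{-1}(V_i)>\dim V_j$, there is $w\notin V_j$ with $Aw\in V_i$.
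Choose a linear form $\lambda$ vanishing on $V_i$, with $\lambda(v)\neq0$ and $\lambda(w)\neq-1$.
The map $A\circ(1+\lambda(\cdot)w)$ lies in $\mathcal V$ and has the same image as $A$.
It kills $v-\lambda(v)(1+\lambda(w))^{-1}w\notin V_j$, contradicting \eqref{eq:rank}.
\end{proof}

Let $F$ be the free profinite group on $x_1,\dots,x_g$, with $g\geq3$.
Let $F_i$ be the closed subgroup generated by the $x_j$ with $j\neq i$, and put $\fg=\mathfrak{sl}_r(\Qp)$.
Call $\rho:F\to\SL_r(\Zp)$ \emph{general} if every $\rho(F_i)$ is open and the centralizers of $\rho(x_1),\rho(x_2),\rho(x_3)$ in $\fg$ are linearly independent.

General tuples include the $\Zp$-points of a nonempty Zariski open subset of $\SL_r^g$.
Indeed, independence of the centralizers is an open condition, and holds for regular upper unipotent, lower unipotent and diagonal elements.
Moreover, two elements of infinite order generate an open subgroup if their adjoint actions generate the algebra $\End(\fg)$: the Lie algebra of that subgroup is nonzero and invariant.
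This is again a nonempty open condition, since $\SL_r$ has a Zariski dense two-generator subgroup and torsion in $\SL_r(\Zp)$ has bounded order.

For $u\in F_i$, let $\phi_{i,u}$ be the automorphism of $F$ that sends $x_i$ to $ux_i$ and fixes $F_i$.

\begin{lemma}\label{lem:shear}
Let $\rho_1,\dots,\rho_n$ be general.
There is a composite $\phi=\phi_{1,u_1}\circ\dots\circ\phi_{g,u_g}$ such that, for every $m$, we have $\rho_m\circ\phi=\rho_m$ and $\phi^*-1$ is invertible on $H^1(F,\fg)$, where $F$ acts through $\operatorname{Ad}\rho_m$.
\end{lemma}

\begin{proof}
Put $R_i=F_i\cap\bigcap_m\ker\rho_m$.
For $u\in R_i$, the automorphism $\phi_{i,u}$ fixes every $\rho_m$.

Fix $m$, and let $V=H^1(F,\fg)$.
Let $V_i$ be the kernel of the surjective restriction map $V\to H^1(F_i,\fg)$.
Since $\fg^{F_i}=0$, each class in $V_i$ has a unique cocycle vanishing on $F_i$.
Evaluation at $x_i$ gives $V_i\simeq\fg$, and $\sum V_i=V$.
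Suppose that a cocycle restricts to the coboundary of $b_i$ on $F_i$ for $i=1,2,3$.
The differences $b_2-b_3$, $b_3-b_1$, $b_1-b_2$ lie in the three independent centralizers and sum to zero.
They therefore vanish, which proves $\bigcap V_i=0$.

For $u\in R_i$, we have $\phi_{i,u}^*=1+A_i(u)$, where
\[
A_i(u)\in\Hom(V/V_i,V_i)=\Hom(H^1(F_i,\fg),\fg),\qquad A_i(u)[c]=c(u).
\]
The map $A_i$ is additive in $u$.
We claim that its image spans the whole Hom space.
The span is stable under the action of $F_i$ on $\fg$, because $c(huh^{-1})=h\,c(u)$.
By Burnside's theorem it is an $\End(\fg)$-submodule, so it suffices to show that its common kernel is zero.
That kernel is $H^1(F_i/R_i,\fg)$.
The group $F_i/R_i\subset\SL_r(\Zp)^n$ is a compact $p$-adic Lie group.
Its Lie algebra surjects onto each factor of $\fg^n$, and is therefore semisimple.
The kernel vanishes by Whitehead's lemma and Lazard's comparison \cite[V.2.4.10]{Laz}.

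On $\prod_i\Hom(V/V_i,V_i)$, the polynomial
\[
\Delta_m=\det\bigl((1+A_g)\cdots(1+A_1)-1\bigr)
\]
has $\det(\sum A_i)$ as its homogeneous part of degree $\dim V$.
It is nonzero by Lemma~\ref{lem:linear}.
Now let $m$ vary.
The tuples of all the $A_i(u_i)$, for all $m$ simultaneously, form an additive group, which is Zariski dense in its linear span.
By the claim, each $\Delta_m$ is nonzero on that span.
Hence $\prod_m\Delta_m$ is nonzero for some $(u_i)\in\prod_iR_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Choose a surjection $\overline\rho:F\to\SL_r(\Fp)$.
Choose general lifts $\rho_1,\dots,\rho_n$ that are congruent modulo $p^n$ and have distinct traces at $x_1$.
Let $\phi$ be as in Lemma~\ref{lem:shear}.
Let $\Pi$ be the quotient of $F$ in which $\ker\overline\rho$ is replaced by its maximal pro-$p$ quotient $P$.
The group $P$ is free pro-$p$ of rank $g'=1+(g-1)|\SL_r(\Fp)|$, and $\phi$ descends to $\Pi$.

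\emph{Perturbation.}
Parametrize the first congruence subgroup of $\SL_r(\Zp)$ by $\Zp^{r^2-1}$, writing its elements as $1+pB$ and solving for the last diagonal entry.
The lifts $\rho$ of $\overline\rho$ are then the specializations of one continuous representation of $\Pi$ over a ring of restricted power series over $\Zp$.
For an automorphism $\psi$ of $\Pi$ inducing the identity on $\Pi/P$, and $b$ in the first congruence subgroup, consider
\begin{equation}\label{eq:fixed}
\rho(\psi(x_i))\,b\,\rho(x_i)^{-1}b^{-1}=1\qquad(1\leq i\leq g).
\end{equation}
This is a system of $g(r^2-1)$ restricted power series equations in $(\rho,b)$.

For $\psi=\phi$, each $(\rho_m,1)$ is a solution.
The differential there sends a cocycle $c$ and an element $\xi\in\fg$ to $\phi^*c-c+\partial\xi$.
It is surjective by Lemma~\ref{lem:shear}.
If $\psi\equiv\phi$ modulo a sufficiently small open subgroup, the two systems are congruent modulo any prescribed power of $p$.
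By Hensel's lemma, there is thus an open characteristic subgroup $P'\subset P$ with the following property.
Whenever $\psi\equiv\phi\bmod P'$, the system \eqref{eq:fixed} has solutions $(\rho'_m,b_m)\equiv(\rho_m,1)\bmod p^n$ for which the traces $\tr\rho'_m(x_1)$ are distinct.
We take $P'$ inside the Frattini subgroup of $P$.

\emph{The curve.}
Let $\theta$ be the automorphism of $G=\Pi/P'$ induced by $\phi$.
Precomposition with $\phi_{i,u}$ multiplies one entry of a generating tuple of $G$ by a word in the others.
So Lemma~\ref{lem:realize} applies, and gives $C/k$, $\beta$ and $\gamma$.

The group $\pi=\pi_1(C_{\overline k})$ has $p$-cohomological dimension at most one, by the Artin--Schreier sequence on the finite \'etale covers of $C_{\overline k}$.
Hence $\beta$ lifts to $\widetilde\beta:\pi\to\Pi$ \cite[I.3.4]{Ser}.
The subgroup $\pi'=\widetilde\beta^{-1}(P)$ surjects onto $P$, by the Frattini condition.
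It is the fundamental group of a curve of genus $g'$ in characteristic $p$, so its maximal pro-$p$ quotient needs at most $g'$ generators.
That quotient therefore maps isomorphically onto the free pro-$p$ group $P$.

Since $\theta$ is trivial on $\Pi/P$, the element $\gamma$ normalizes $\pi'$.
It follows that $\gamma$ normalizes $\ker\widetilde\beta$, and induces an automorphism $\psi$ of $\Pi$ with $\psi\equiv\phi\bmod P'$.
By \eqref{eq:fixed}, sending $\gamma$ to $b_m$ extends $\rho'_m\circ\widetilde\beta$ to $\pi_1(C)=\pi\rtimes\widehat{\mathbb Z}$.
These $n$ representations are congruent modulo $p^n$, have geometric residual image $\SL_r(\Fp)$, and have distinct characters on $\pi$.

Finally, lift $C$ to a smooth proper curve over $W(k)$.
The resulting local systems on the generic fiber have unramified stalks, and are crystalline by the crystalline case of \cite[Theorem~1.1]{GY}.
By Corollary~\ref{cor:semistable}(2), they represent $n$ distinct classes in Theorem~\ref{thm:finite}.
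\end{proof}

\begin{thebibliography}{DLMS}
\bibitem[Abe1]{Abe1} T.~Abe, \emph{Langlands program for $p$-adic coefficients and the petits camarades conjecture}, J. Reine Angew. Math. 734 (2018).
\bibitem[Abe2]{Abe2} T.~Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).
\bibitem[BC]{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
\bibitem[Bre]{Bre} C.~Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths}, Math. Ann. 307 (1997).
\bibitem[Con]{Con} B.~Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999).
\bibitem[Cre]{Cre} R.~Crew, \emph{Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).
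\bibitem[DK]{DK} V.~Drinfeld and K.~Kedlaya, \emph{Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. 13 (2017).
\bibitem[DLLZ]{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).
\bibitem[DLMS]{DLMS} H.~Du, T.~Liu, Y.~S.~Moon and K.~Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.
\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem[DMY]{DMY} H.~Diao, Y.~S.~Moon and Z.~Yao, \emph{A $p$-adic monodromy theorem for curves}, arXiv:2609.11106.
\bibitem[Du]{Du} H.~Du, \emph{$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy}, arXiv:2612.02411.
\bibitem[ELS]{ELS} J.-Y.~\'Etesse and B.~Le~Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).
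\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem[GY]{GY} H.~Guo and Z.~Yang, \emph{Pointwise criteria of $p$-adic local systems}, arXiv:2409.19742.
\bibitem[Ino]{Ino} K.~Inoue, \emph{Log prismatic $F$-crystals and realization functors}, arXiv:2505.01084.
\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem[Ke07]{Ked07} K.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I}, Compos. Math. 143 (2007).
\bibitem[Ke10]{Ked10} K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.
\bibitem[Ke22]{Ked22} K.~Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).
\bibitem[KYZ1]{KYZ1} R.~Krishnamoorthy, J.~Yang and K.~Zuo, \emph{Finiteness of logarithmic crystalline representations}, arXiv:2005.13472.
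\bibitem[KYZ2]{KYZ2} R.~Krishnamoorthy, J.~Yang and K.~Zuo, \emph{Finiteness of logarithmic crystalline representations II}, arXiv:2009.00074.
\bibitem[Laz]{Laz} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem[Lit]{Lit} D.~Litt, \emph{Arithmetic representations of fundamental groups II: finiteness}, Duke Math. J. 170 (2021).
\bibitem[Lov]{Lov} L.~Lov\'asz, \emph{Singular spaces of matrices and their application in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989).
\bibitem[Lut]{Lut} W.~L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
\bibitem[LY]{LY} Z.~Liu and J.~Yang, \emph{Geometric detection and finiteness of log crystalline local systems}, arXiv:2609.26318.
\bibitem[LZ]{LZ} R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017).
\bibitem[Pet]{Pet} A.~Petrov, \emph{Geometrically irreducible $p$-adic local systems are de Rham up to a twist}, Duke Math. J. 172 (2023).
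\bibitem[Poo]{Poo} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014).
\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[SGA4]{SGA} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome~3, Springer, 1973.
\end{thebibliography}

\end{document}
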